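# Smoothing a grazing–sliding bifurcation: a unique fold in every dimension, its location, and why monotonicity is not enough

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kristiansen proved that regularizing the grazing of a repelling planar limit cycle produces a unique saddle-node bifurcation. He assumed quadratic contact, an affine regularization, and a monotone transition function with an integer power-law tail. We prove uniqueness in every dimension, for contact of any order, for nonlinear regularizations, and for concave tails with any rate of decay. For quadratic contact we locate the bifurcation for three classes of tails, in closed form for tanh. We also show that concavity cannot be weakened to monotonicity: for one explicit analytic increasing sigmoid, the maximal number of cycles tends to infinity as $\epsilon\to0$.

## 1. Introduction

Consider
$$\dot z=Z\big(z,\phi_\epsilon(h(z)),\alpha\big),\qquad z\in\mathbb R^n,\quad \alpha\in\mathbb R,\tag{1}$$
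where $Z$ and $h$ are smooth and $\phi_\epsilon$ approximates the Heaviside function, typically $\phi_\epsilon(y)=\phi(y/\epsilon)$. As $\epsilon\to0$, the system switches between $Z_+=Z(\cdot,1,\cdot)$ and $Z_-=Z(\cdot,0,\cdot)$ across $\Sigma=\{h=0\}$. We study a periodic orbit of $Z_+$ that touches $\Sigma$ at $\alpha=0$.

### Known results

The following results are all planar and assume the affine form $Z=\phi_\epsilon Z_++(1-\phi_\epsilon)Z_-$.

- Bonet and Seara [BS1] treated quadratic contact and Sotomayor–Teixeira functions, which equal $1$ on $[1,\infty)$. They showed that two cycles disappear near the grazing of a repelling cycle, and proposed convexity of the return map as a route to a saddle-node theorem.
- Kristiansen [K, Theorem 1.7] proved that there is a unique saddle-node, at $\alpha=O(\epsilon^{2k/(2k+1)})$. He assumed quadratic contact, $\phi_\epsilon'>0$, and a tail
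$$1-\phi_\epsilon(y)=(\epsilon/y)^k\,\phi_+(\epsilon/y,y),\qquad k\in\mathbb N,\quad \phi_+\text{ smooth and positive},\tag{2}$$
with a similar condition for $y<0$. This excludes tanh.
- Bonet and Seara [BS2] proved uniqueness for quadratic contact and $C^1$ Sotomayor–Teixeira functions. They located the bifurcation at $\epsilon-\delta\epsilon^{4/3}+O(\epsilon^{5/3})$, with $\delta$ determined by a Riccati equation.
- Novaes and Rondón [NR] treated contact of finite even order for Sotomayor–Teixeira functions. They obtained existence, uniqueness and nonexistence results at the grazing parameter value itself.

For $n\ge3$, the *discontinuous* system has an asymptotically piecewise linear return map [BKN], whose fixed points are classified by Feigin's determinant criteria [BFHH]. I know of no corresponding theorem for the regularized flow.

### What is new

- **Theorem A** gives the exact number of cycles and the uniqueness of the fold in $\mathbb R^n$. It needs no affine structure, no global monotonicity, no decay rate and no bound on the order of contact. It also decides exactly when a multiplier $-1$ occurs.
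- **Theorem B** gives a limiting return map and the position of the fold. Together with Theorem A it contains [K, Theorem 1.7], and it shows that the exponent there is exact.
- **Theorem C** shows that [K, Theorem 1.7] is false if (2) is simply deleted. Unbounded numbers of cycles were known from canard mechanisms, at two-folds [HK] or with non-monotone transition functions [HP]. Here they arise at every generic nonsmooth fold, from one fixed monotone function.

The proofs use no blow-up. The main observation is that whenever the switching layer contracts by a factor strictly between $0$ and $1$, the concavity of $\phi_\epsilon$ dominates every other term of the second variation. Using the sign of the second variation is classical for scalar periodic equations [L].

## 2. Results

### The grazing orbit

We assume the following.

- **(G1)** $Z_+(\cdot,0)$ has a periodic orbit $\Gamma\subset\{h\ge0\}$ that meets $\Sigma$ at exactly one point $p$. Its linearized return map $M$, acting on $E=\mathbb R^n/\mathbb RZ_+(p,0)$, does not have the eigenvalue $1$.
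- **(G2)** The vector $B=-\partial_2Z(p,1,0)$ satisfies $\beta:=dh(p)B>0$. In the affine case $\beta=Z_-h(p)$.
- **(G3)** Let $\Gamma_\alpha$ be the continuation of $\Gamma$ and put $Y(\alpha)=\min_{\Gamma_\alpha}h$. Then $Y'(0)\neq0$. We scale $\alpha$ so that $Y'(0)=1$.

The derivative $Y'(0)$ exists because $h|_\Gamma$ has a unique minimizer. The contact at $p$ may have any order, including infinite order.

Let $b\in E$ be the class of $B/\beta$, and let $c\in E^*$ be induced by $dh(p)$. Then $cb=1$. Put
$$M_\kappa=M\big(I-(1-\kappa)bc\big),\qquad \mu=c\,(M-I)^{-1}Mb .$$
By the matrix determinant lemma, $1-\mu=\det(I-M_0)/\det(I-M_1)$. So $\mu>1$ is Feigin's condition for a nonsmooth fold. For $n=2$ we have $\mu=M/(M-1)$, and $\mu>1$ means that $\Gamma$ is repelling.

### The regularization

Write $q_\epsilon=1-\phi_\epsilon$. We use three conditions.

- **(R0)** Each $q_\epsilon$ is locally Lipschitz. On each compact subinterval of $(0,\infty)$, it is $C^2$ for small $\epsilon$ and tends to $0$ in $C^2$.
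- **(R1)** There are $q_0,\delta_0>0$ and $y_\epsilon\to0$ such that $q_\epsilon(y_\epsilon)\ge q_0$ and $q_\epsilon$ is nonincreasing on $[y_\epsilon,\delta_0]$.
- **(R2)** $q_\epsilon$ is convex on $[y_\epsilon,\delta_0]$.

For $\phi_\epsilon(y)=\phi(y/\epsilon)$ with $\phi$ locally Lipschitz, these hold if $\phi$ is concave on some $[s_0,\infty)$, $\phi(s_0)<1=\phi(\infty)$, and $\phi$ is $C^2$ near $\infty$ with $s^2\phi''(s)\to0$. Examples are the sigmoids built from tanh, erf and arctan, logarithmic tails, the usual $C^\infty$ cutoffs, and piecewise linear saturation.

Condition (2) also implies (R0)–(R2). As in [K, Lemma 1.1], we read it as valid on the whole bounded range of $y$ that occurs. Indeed, for $j=1,2$,
$$(-1)^jq_\epsilon^{(j)}(y)=\epsilon^ky^{-k-j}\big(k\cdots(k+j-1)\,\phi_++O(\epsilon/y+y)\big).$$

### The number of cycles

Let $P_\epsilon(x,\alpha)$ be the return map of (1) to a section transverse to $\Gamma$ away from $p$. The coordinate $x\in E$ is fixed in Section 3. A *cycle* is a periodic orbit given by a fixed point with $|x|\le r_0$. In the plane all periodic points are fixed points. For $n\ge3$, orbits that close after several turns can be infinitely numerous already in the discontinuous limit [Si], and we do not count them.

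**Theorem A.** *Assume (G1)–(G3), (R0)–(R2) and $\mu\ne1$. There are $r_0,\alpha_0>0$ such that the following holds for $|\alpha|\le\alpha_0$ and all small $\epsilon>0$.*

*(a) If $\mu<1$, there is exactly one cycle for each $\alpha$.*

*(b) If $\mu>1$, there is $\alpha_*(\epsilon)\to0$ such that there is no cycle for $\alpha<\alpha_*$, exactly one for $\alpha=\alpha_*$, and exactly two for $\alpha>\alpha_*$. The cycle at $\alpha_*$ tends to $\Gamma$ in Hausdorff distance.*

*Suppose in addition that $\phi_\epsilon\in C^2$.*

*(c) The only cycle with a multiplier $1$ is the one at $\alpha_*$ in case (b). It is a nondegenerate fold: $D_xP_\epsilon-I$ has corank one, and its left and right null vectors $l,x_1$ satisfy*
$$l\,\partial_\alpha P_\epsilon\ne0,\qquad l\,D_x^2P_\epsilon[x_1,x_1]\ne0 .$$
*For $n=2$, one of the two cycles in (b) is attracting and the other is repelling.*

*(d) Let $\Delta_i=\det(I+M_i)$ for $i=0,1$. If $\Delta_0\Delta_1>0$, no cycle has a multiplier $-1$. If $\Delta_0\Delta_1<0$, exactly one cycle on the whole branch does, and $\det(I+D_xP_\epsilon)$ has a simple zero there along the branch.*

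The inequalities in [K, Theorem 1.7] are printed the other way round. With $Y'(0)>0$, the two cycles lie on the side $\alpha>\alpha_*$, in agreement with [BS1, BS2].

In the plane, several contact points are allowed.

**Corollary A′.** *Let $n=2$ and $h(z)=z_2$. Let $\Gamma\subset\{h\ge0\}$ be a hyperbolic limit cycle of $Z_+(\cdot,0)$ that touches $\Sigma$ at finitely many points, each satisfying (G2). Assume (R0)–(R2) and $\phi_\epsilon\in C^2$. Then for small $r_0,\epsilon,|\alpha|$ there are at most two cycles, counted with multiplicity.*

### The position of the fold

Now suppose that the contact is quadratic: $a:=\frac12Z_+^2h(p)>0$. In this case we take $Y(\alpha)$ itself as the parameter $\alpha$.

Let $\phi_\epsilon(y)=\phi(y/\epsilon)$, $q=1-\phi$ and $v^-=\max(-v,0)$. We consider three classes of tails, each with a profile $g$, a position $m$ and a scale $L$. They correspond to the Fréchet, Weibull and Gumbel types of extreme value theory [dHF].

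- **(F)** $q(s)\sim Ks^{-k}$ as $s\to\infty$, with real $k>\frac12$. We also allow (2), with $K=\phi_+(0,0)$. Put
$$g(v)=v^{-k}\ \ (v>0),\qquad m=0,\qquad L=\big(\beta^2K^2\epsilon^{2k}/a\big)^{1/(2k+1)}.$$
- **(W)** $q=0$ on $[1,\infty)$ and $q(s)\sim K(1-s)^k$ as $s\uparrow1$, with real $k\ge1$. Put
$$g(v)=(v^-)^k,\qquad m=\epsilon,\qquad L=\big(a\epsilon^{2k}/(\beta^2K^2)\big)^{1/(2k-1)}.$$
- **(E)** For some $s_\infty\le\infty$, $q$ is positive and $C^2$ just left of $s_\infty$ and vanishes from $s_\infty$ on, and $qq''/q'^2\to1$ as $s\uparrow s_\infty$. This von Mises condition covers tanh, erf and $q=e^{-1/(1-s)}$. Define $s_\epsilon$ near $s_\infty$ by $\beta^2q(s_\epsilon)|q'(s_\epsilon)|=a\epsilon$, and put
$$g(v)=e^{-v},\qquad m=\epsilon s_\epsilon,\qquad L=\epsilon\, q(s_\epsilon)/|q'(s_\epsilon)|.$$

In each case, let $\omega$ solve
$$\omega'=g(\tau^2+\omega),\qquad\omega(-\infty)=\xi,\tag{3}$$
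and put $G(\xi)=\omega(+\infty)-\xi$. For $v=\tau^2+\omega$ the equation reads $v'=2\tau+g(v)$. This includes the Chini equation of [K] and the Riccati equation of [BS2].

**Theorem B.** *Assume (G1)–(G3), (R0)–(R2), $a>0$, and one of (F), (W), (E). Then, locally uniformly in $(X,\hat\alpha)$,*
$$L^{-1}P_\epsilon(LX,\,m+L\hat\alpha)\longrightarrow M\big(X+G(cX+\hat\alpha)\,b\big).\tag{4}$$
*If $\mu>1$, then*
$$\alpha_*(\epsilon)=m+L\big(C_g(\mu)+o(1)\big),\qquad C_g(\mu)=\min_{\xi\in\mathbb R}\big(\xi+\mu G(\xi)\big).$$
*In case (F), $C_g(\mu)>0$. In case (E),*
$$G(\xi)=\log(1+\sqrt\pi\,e^{-\xi}),\qquad C_g(\mu)=\tfrac12\log\pi+\mu\log\mu-(\mu-1)\log(\mu-1).$$

For the logistic function $\phi(s)=\frac12(1+\tanh\frac s2)$, this gives in every dimension
$$\alpha_*(\epsilon)=\frac\epsilon2\log\frac{\pi\beta^2}{a\epsilon}+\epsilon\big(\mu\log\mu-(\mu-1)\log(\mu-1)\big)+o(\epsilon).$$

### Monotonicity is not enough

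**Theorem C.** *Let*
$$\phi(s)=\frac1{1+e^{-s}(1+\psi(s))},\qquad \psi(s)=\frac{\cos (s^2)}{10\,(1+s^2)^{5/8}}.$$
*This function is real analytic, has $\phi'>0$, increases from $0$ to $1$, and satisfies (R0) and (R1).*

*For every system satisfying (G1)–(G3) with $a>0$ and $\mu>1$, there is $c_0>0$ with the following property. For every small $\epsilon$, there is an $\alpha=O(\epsilon\log\frac1\epsilon)$ at which (1) has at least $c_0(\log\frac1\epsilon)^{1/10}$ cycles, none with a multiplier $1$.*

## 3. The return map

Let $T$ be the period of $\Gamma$. Choose $T$-periodic parametrizations $z_\alpha(t)$ of $\Gamma_\alpha$, smooth in $(t,\alpha)$, such that $z_0$ is the solution of $Z_+$ with $z_0(0)=p$. Use tubular coordinates $z=z_\alpha(t)+N(t)\tilde u$, where $N$ is a periodic frame transverse to $\Gamma$. We identify $\mathbb R^{n-1}$ with $E$ through $N(0)$.

When $\tilde u,\alpha,q$ are small, $t$ increases along the field $Z(z,1-q,\alpha)$. So we may take $t\in J=[-T/2,T/2]$ as the independent variable. Let $\Psi(t)$ be the fundamental matrix of the linearized $\tilde u$-equation along $\Gamma$, with $\Psi(0)=I$. Then $\Psi(t+T)=\Psi(t)M$.

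Put $\tilde u=\Psi(t)u$ and $w=(u,\alpha)$. System (1) becomes
$$u'=F(t,w,q),\qquad q=q_\epsilon(y),\qquad y=H(t,w),$$
where $F$ and $H$ are smooth and
$$F(t,(0,\alpha),0)=0,\quad F_w(t,0,0)=0,\quad F_q(0,0,0)=\beta b,\quad H_w(0,0)=\ell,\tag{5}$$
with $\ell w:=cu+\alpha$. The function $\gamma(t)=H(t,0)$ is nonnegative and vanishes only at $t=0$. The return map is
$$P_\epsilon(x,\alpha)=Mu(T/2),\qquad\text{where }u(-T/2)=x.$$

Throughout this section we assume (R0) and (R1). In Lemmas 1–3, limits are taken along an arbitrary sequence $(\epsilon,x,\alpha)\to0$ and are uniform in $t$. No relation among the three sizes is assumed. Hence each $o(1)$ is uniformly small on a small neighbourhood of $(\epsilon,x,\alpha)=0$.

**Lemma 1.** *Eventually the solution exists on $J$ and satisfies $y>y_\epsilon$. Moreover $u=o(1)$ and $q=o(1)$.*

*Proof.* We have $y'=V(t,w,q)$, where $V=H_t+H_uF$ and $V(0,0,q)=\beta q+O(q^2)$. Fix a small $\eta>0$ and any $q_1\in(0,\min(\eta,q_0))$. Then $V(0,0,q_1)>0$. By (R0) and (R1), there is $y^1_\epsilon>y_\epsilon$ with $q_\epsilon(y^1_\epsilon)=q_1$ and $y_\epsilon^1\to0$.

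On $[-T/2,-\eta]$, $\gamma$ has a positive lower bound. So (R0) and Gronwall's inequality give $u,q=o(1)$ there.

Continue the solution as long as $t\le\eta$, $|u|\le\eta$ and $y\ge y^1_\epsilon$. During this time $y\le\delta_0$ and $-o(1)\le q\le q_1$, and (5) gives
$$u'=\beta qb+O(\eta|q|+|u|).$$
Put $Q(t)=\beta\int_{-\eta}^t|q|$. Gronwall's inequality gives $u=Qb+O(\eta Q)+o(1)$, with constants independent of $\eta$. Since $cb=1$ and $\eta$ is small,
$$y=\gamma(t)+cu+O(\eta|u|+|\alpha|)\ge\tfrac12Q-o(1).$$
Fix $\delta>0$. Whenever $Q\ge\delta$, we have $y\ge\delta/4$, and so $Q'=o(1)$ by (R0). Thus $Q\le\delta+o(1)$. As $\delta$ is arbitrary, $Q=o(1)$ and $u=o(1)$.

Suppose that $y$ reaches $y^1_\epsilon$. At the first such time $y'\le0$. But there $\gamma(t)=o(1)$, so $t=o(1)$ and $y'=V(0,0,q_1)+o(1)>0$. This is a contradiction.

So the solution reaches $t=\eta$. The interval $[\eta,T/2]$ is treated like the first one. Since $q_1$ was arbitrarily small, $q=o(1)$. ∎

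For the rest of this section let $q_\epsilon\in C^2$. Along the solution define
$$\varrho(t)=-q_\epsilon'(y)\,H_uF_q,\qquad \kappa_t=\exp\Big(-\int_{-T/2}^t\varrho\Big),\qquad \kappa=\kappa_{T/2}.$$

By Lemma 1 and (R0), we can choose $\eta\to0$ along the sequence so slowly that $q_\epsilon'(y)$ and $q_\epsilon''(y)$ are $o(1)$ for $|t|\ge\eta$. On the window $W=[-\eta,\eta]$ we then have
$$y_\epsilon<y<\delta_0,\quad y'=o(1),\quad F_q=\beta b+o(1),\quad H_w=\ell+o(1),\quad\varrho\ge0.\tag{6}$$
Also $F_w=o(1)$ on all of $J$, and $0<\kappa_t/\kappa_s\le1+o(1)$ for $s\le t$.

Adjoin the equation $\alpha'=0$, and regard $F$ and $b$ as vectors in $E\times\mathbb R$ with last component $0$. Let $\Phi(t,s)$ be the propagator of the variational equation for $w$.

**Lemma 2.** *Uniformly for $s\le t$ in $J$,*
$$\Phi(t,s)=I-(1-\kappa_t/\kappa_s)\,b\,\ell+o(1).$$
*Hence*
$$D_xP_\epsilon=M_\kappa+o(1),\qquad\partial_\alpha P_\epsilon=-(1-\kappa)Mb+o(1).$$

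*Proof.* On each component of $J\setminus W$ we have $\Phi=I+o(1)$ and $\kappa_t/\kappa_s=1+o(1)$. So it suffices to take $s,t\in W$.

Let $\chi$ solve the variational equation with $|\chi(s)|=1$. Put $\zeta=H_w\chi$ and $\bar\chi=\max_{[s,\eta]}|\chi|$. By (6), and since $\frac d{dt}H_w=O(1)$,
$$\chi'=-\varrho\,\zeta\,(b+o(1))+o(\bar\chi),\qquad\zeta'=-\varrho\,\zeta+O(\bar\chi).$$
As $\varrho\ge0$, the second equation gives $\int_s^\eta\varrho|\zeta|\le|\zeta(s)|+O(\eta\bar\chi)$. The first then gives $\bar\chi\le O(1)+o(\bar\chi)$. So both $\bar\chi$ and $\int\varrho|\zeta|$ are bounded, however large $\varrho$ is.

The second equation now yields $\zeta(t)=(\kappa_t/\kappa_s)\zeta(s)+o(1)$, and therefore
$$\int_s^t\varrho\,\zeta=\zeta(s)-\zeta(t)+o(1)=(1-\kappa_t/\kappa_s)\,\ell\chi(s)+o(1).$$
Integrating the first equation completes the proof. ∎

**Lemma 3.** *Assume also (R2), and suppose $\liminf\kappa>0$. Then there are numbers $\Lambda\ge0$ such that the second derivative with respect to $(x,\alpha)$ satisfies*
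$$D^2P_\epsilon=\Lambda\,Mb\;\ell\otimes\ell+o(\Lambda)+O(1).$$
*If also $\limsup\kappa<1$, then $\Lambda\to\infty$.*

*Proof.* Put $\mathcal K=\int_Wq_\epsilon''(y)\,dt$. The integrand is nonnegative by (R2). Since $\frac d{dt}q_\epsilon'(y)=q_\epsilon''(y)y'$ and $y'=o(1)$ on $W$,
$$\max_W|q_\epsilon'(y)|=o(1+\mathcal K).\tag{7}$$
The lower bound on $\kappa$ gives $\int_W|q_\epsilon'(y)|\,dt=O(1)$. With (7), this gives
$$\int_Wq_\epsilon'(y)^2\,dt=o(1+\mathcal K).\tag{8}$$

Let $\mathcal F(t,w)=F(t,w,q_\epsilon(H(t,w)))$ and $\Phi_t=\Phi(t,-T/2)$. The second derivative of $w(T/2)$ with respect to the initial value is
$$\int_J\Phi(T/2,t)\,\mathcal F_{ww}[\Phi_t\,\cdot\,,\Phi_t\,\cdot\,]\,dt,\qquad \mathcal F_{ww}=q_\epsilon''\,F_q\,H_w\otimes H_w+O(1+q_\epsilon'^2).$$
The propagators are bounded by Lemma 2. So $J\setminus W$ contributes $O(1)$, and by (8) the remainder term contributes $o(1+\mathcal K)$ on $W$.

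For the main term on $W$, Lemma 2 and $\ell b=1$ give
$$\Phi(T/2,t)F_q=\beta\frac{\kappa}{\kappa_t}b+o(1),\qquad H_w\Phi_t=\kappa_t\,\ell+o(1).$$
This term therefore contributes $\Lambda\,b\;\ell\otimes\ell+o(\mathcal K)$, where
$$\Lambda=\beta\kappa\int_W\kappa_t\,q_\epsilon''(y)\,dt.$$
Since $\kappa_t$ is bounded above and below, $\Lambda$ is comparable to $\mathcal K$. This proves the formula.

If $\limsup\kappa<1$, then $\int_W|q_\epsilon'(y)|\,dt$ is bounded away from $0$, while $|W|\to0$. Hence $\max_W|q_\epsilon'(y)|\to\infty$, and (7) forces $\mathcal K\to\infty$. ∎

**Lemma 4.** *For each $\theta>0$ there are $r>0$ and $e(\epsilon)>0$, with $e(\epsilon)\to0$, such that*
$$|P_\epsilon(0,\alpha)-\alpha^-Mb|\le\theta|\alpha|+e(\epsilon)\qquad(|\alpha|\le r).$$

*Proof.* By Lemma 2, the maps $P_\epsilon(0,\cdot)$ are uniformly Lipschitz near $0$. For fixed small $\alpha>0$ we have $\Gamma_\alpha\subset\{h>0\}$, so $P_\epsilon(0,\alpha)\to0$ by (R0). The convergence is therefore uniform on $[0,r]$.

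For $\alpha<0$, regard the height $y(0)$ as a function of $\alpha$. Let $\theta'>0$ and take $r$ and $\epsilon$ small. Lemma 2 gives
$$\partial_\alpha y(0)=\kappa_0+o(1)\ge\kappa-\theta'.$$
By Lemma 1, $y(0)>y_\epsilon$ always, and $y(0)\to0$ at $\alpha=0$ as $\epsilon\to0$. Integrating, we get
$$0\le\int_\alpha^0\kappa\le\theta'|\alpha|+e_1(\epsilon),\qquad e_1(\epsilon)\to0.$$
Now integrate $\partial_\alpha P_\epsilon=-(1-\kappa)Mb+O(\theta')$ from $\alpha$ to $0$, and choose $\theta'$ small. ∎

## 4. Proof of Theorem A

In Steps 1–3 we assume $q_\epsilon\in C^2$. We fix a small $\theta$, then a small $r$, and then take $\epsilon$ small. Constants in $O(\cdot)$ depend only on $M,b,c$. We write $e=e(\epsilon)$.

### Step 1. The branch of fixed points

This step does not use (R2). Put $d=(I-M)^{-1}Mb$, so that $d\ne0$ and $cd=-\mu$. Replace $\alpha$ by the parameter $\xi=cx+\alpha$. The fixed point equation becomes
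$$x=\mathcal T(x,\xi):=(I-M)^{-1}\big(P_\epsilon(x,\xi-cx)-Mx\big).$$
On the box $|\xi|\le r$, $|x|\le2(|d|+1)r$, Lemmas 2 and 4 give
$$\mathcal T_x=O(\theta),\qquad\mathcal T_\xi=-(1-\kappa)d+O(\theta),\qquad\mathcal T(0,\xi)=\xi^-d+O(\theta|\xi|+e).$$
So $\mathcal T(\cdot,\xi)$ is a $\frac12$-contraction of the ball into itself. The fixed points in the box form one $C^2$ curve $x=x(\xi)$, $\alpha=A(\xi):=\xi-cx(\xi)$. It satisfies
$$x=\xi^-d+O(\theta|\xi|+e),\qquad A=\xi+\mu\xi^-+O(\theta|\xi|+e),\tag{9}$$
$$x'=-(1-\kappa)d+O(\theta),\qquad A'=1-(1-\kappa)\mu+O(\theta).\tag{10}$$

Take $r_0=r/(1+|c|)$ and $\alpha_0\ll r_0$. Every fixed point with $|x|\le r_0$ and $|\alpha|\le\alpha_0$ lies in the box. Conversely, since $\mu\ne1$, (9) gives
$$|x(\xi)|+|\xi|=O(|A(\xi)|+e).$$
Hence, for $|\alpha|\le\alpha_0$, the cycles correspond bijectively to the solutions of $A(\xi)=\alpha$. Also $|A(\pm r)|>\alpha_0$.

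Since $I-\mathcal T_x$ is invertible, the derivative of $P_\epsilon-x$ with respect to $(x,\alpha)$ is surjective. Its kernel is spanned by $w'=(x',A')$. Thus $1$ is a multiplier exactly when $A'=0$.

### Step 2. Proof of (a), (b) and (c)

Let $\mu<1$. Then (10) gives $A'\ge\frac12\min(1,1-\mu)$, and (9) gives $A(-r)<-\alpha_0<\alpha_0<A(r)$. This proves (a) and shows that no multiplier equals $1$.

Let $\mu>1$ and put $c_1=\frac12\min(1,\mu-1)$. Suppose $|A'(\xi)|\le c_1$. By (10), $\kappa$ then lies in a fixed compact subinterval of $(0,1)$. For $r$ and $\epsilon$ small, Lemma 3 gives
$$D^2P_\epsilon=\Lambda\big(Mb\;\ell\otimes\ell+O(\theta)\big),\qquad\Lambda\ge1/\theta.\tag{11}$$
Differentiating $x=\mathcal T(x,\xi)$ twice gives
$$(I-\mathcal T_x)x''=(I-M)^{-1}D^2P_\epsilon[w',w'].$$
Here $w'=O(1)$ and $\ell w'=1$. Hence $x''=\Lambda(d+O(\theta))$ and $A''=\Lambda(\mu+O(\theta))$. We have shown that
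$$|A'|\le c_1\quad\Longrightarrow\quad A''\ge1.$$

By (9), $A(\pm r)>\alpha_0>A(0)$. So $A$ has an interior minimum point $\xi_*$. The implication above gives
$$\operatorname{sgn}(\xi-\xi_*)\,A'(\xi)\ge\min(c_1,|\xi-\xi_*|)\qquad(|\xi|\le r).\tag{12}$$
This proves the count in (b), with $\alpha_*=A(\xi_*)$. By (9), $\alpha_*$ and $x(\xi_*)$ are $O(e)$. Lemma 1 then gives the Hausdorff convergence.

By (12), $\xi_*$ is the only zero of $A'$. There, surjectivity shows that $D_xP_\epsilon-I$ has corank one and that $l\,\partial_\alpha P_\epsilon\ne0$. Its right null vector is $x'$. Differentiating $P_\epsilon(x,A)=x$ twice gives
$$l\,D_x^2P_\epsilon[x',x']=-A''\,l\,\partial_\alpha P_\epsilon\ne0 .$$
For $n=2$, differentiating once and using $cx'=1-A'$ gives
$$\partial_xP_\epsilon-1=A'\,(\partial_xP_\epsilon-1-c\,\partial_\alpha P_\epsilon)=A'\,(M-1+O(\theta)).$$
Since $\partial_xP_\epsilon>0$, the cycles with $\xi<\xi_*$ attract and those with $\xi>\xi_*$ repel. This proves (c).

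### Step 3. Proof of (d)

Since $Mbc$ has rank one, $\det(I+M_\kappa)=(1-\kappa)\Delta_0+\kappa\Delta_1$. Along the branch, Lemma 2 therefore gives
$$\Delta(\xi):=\det(I+D_xP_\epsilon)=(1-\kappa)\Delta_0+\kappa\Delta_1+O(\theta).$$
If $\Delta_0\Delta_1>0$, this never vanishes.

Let $\Delta_0\Delta_1<0$. At a zero of $\Delta$, $\kappa$ lies in a fixed compact subinterval of $(0,1)$, so (11) applies. It gives $\frac d{d\xi}D_xP_\epsilon=\Lambda(Mbc+O(\theta))$. Since $Mbc=\partial_\kappa M_\kappa$,
$$\Delta'(\xi)=\Lambda\big(\Delta_1-\Delta_0+O(\theta)\big).$$
All zeros are thus simple and are crossed in the same direction. So there is at most one.

Comparing the formulas for $x$ and $x'$ in (9) and (10), the mean of $\kappa$ is $O(\theta+\sqrt e)$ on $[-\sqrt e,0]$ and $1+O(\theta+\sqrt e)$ on $[0,\sqrt e]$. So $\Delta$ changes sign in $[-\sqrt e,\sqrt e]$, where $|A|<\alpha_0$. This proves (d).

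### Step 4. Removing smoothness in (a) and (b)

Let $q_{\epsilon,\nu}$ be the convolution of $q_\epsilon$ with a smooth probability density supported in $[-\nu,\nu]$. Restrict to $0<\nu\le\nu(\epsilon)$, with $\nu(\epsilon)\le\epsilon$ small enough. Along every sequence with $\epsilon\to0$, these functions satisfy (R0)–(R2) with the data $q_0/2$, $\delta_0/2$, $y_\epsilon+\nu$. Hence all constants above, and $e(\epsilon)$, can be chosen independent of $\nu$.

Fix $\epsilon$ and let $\nu\to0$. Since $q_\epsilon$ is locally Lipschitz, the return maps converge uniformly to $P_\epsilon$. So $\mathcal T$ is still a $\frac12$-contraction, the branches converge uniformly, and (9) persists.

The lower bound on $A'$ in (a) passes to the limit in integrated form. So does (12), along a subsequence on which $\xi_*$ converges. Thus $A$ is strictly increasing in case (a), and strictly decreasing and then strictly increasing in case (b). The counts follow as before. ∎

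### Proof of Corollary A′

Cut $\Gamma$ into arcs, each containing one contact point in its interior. The proofs of Lemmas 1–3 apply to each arc. We need only $x$-derivatives, so (G3) plays no role.

The lower half-plane lies outside the Jordan curve $\Gamma$. If $u$ increases towards the inside of $\Gamma$, then $c_i=H_u>0$ at every contact point. We can write $P_\epsilon=M\,P_N\circ\dots\circ P_1$, where $P_i'=\kappa^{(i)}+o(1)$ and $0<\kappa^{(i)}\le1+o(1)$.

Consider a sequence $(\epsilon,x,\alpha)\to0$ with $P_\epsilon'=1$. Then $\prod_i\kappa^{(i)}\to1/M$, which forces $M>1$. All the $\kappa^{(i)}$ are bounded away from $0$. Along a subsequence, one of them is also bounded away from $1$.

Lemma 3 gives $P_i''=\Lambda_i(c_i+o(1))+O(1)$, with every $\Lambda_i\ge0$ and some $\Lambda_i\to\infty$. By the chain rule, $P_\epsilon''\to+\infty$ along this subsequence.

It follows that, on a small neighbourhood, $P_\epsilon''>0$ wherever $P_\epsilon'=1$. So $P_\epsilon'-1$ has at most one zero, and that zero is simple. Rolle's theorem finishes the proof. ∎

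## 5. Proof of Theorem B

### The rescaled tails

Put
$$g_\epsilon(v)=\beta(aL)^{-1/2}q_\epsilon(m+Lv).$$
We claim that $m,L\to0$ and that, for some $k_0>\frac12$,
$$g_\epsilon\to g\ \text{ locally uniformly on the domain of }g,\qquad|g_\epsilon(v)|\le Cv^{-k_0}\quad(v\ge1).\tag{13}$$
The bound is needed only while $m+Lv$ stays bounded.

In case (F), $L/\epsilon\to\infty$ and $\beta(aL)^{-1/2}K(\epsilon/L)^k=1$. In case (W), $L/\epsilon\to0$ and $\beta(aL)^{-1/2}K(L/\epsilon)^k=1$. In both cases the claim follows at once.

In case (E), $q|q'|$ decreases to $0$ near $s_\infty$. So $s_\epsilon$ is well defined and tends to $s_\infty$. We have $L=\beta^2q(s_\epsilon)^2/a\to0$. Also $m\to0$, since convexity gives $sq'(s)\to0$ when $s_\infty=\infty$.

Put $f=q/|q'|$. Then $f'=qq''/q'^2-1\to0$. If $s_\infty=\infty$, this gives $f=o(s)$. Otherwise $\int^{s_\infty}ds/f=\infty$ forces $f\to0$, and so $f=o(s_\infty-s)$. Wherever $g_\epsilon$ is nonzero near the tail,
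$$g_\epsilon(v)=\frac{q(s_\epsilon+vf(s_\epsilon))}{q(s_\epsilon)}=\exp\Big(-\int_0^v\frac{f(s_\epsilon)\,d\sigma}{f(s_\epsilon+\sigma f(s_\epsilon))}\Big).$$
Since $f'\to0$, the integrand tends to $1$ locally uniformly and is at least $1/(1+\sigma)$ for $\sigma\ge0$. This proves (13), with $k_0=1$.

### The model equation

In all three cases $g$ is nonnegative, nonincreasing and locally Lipschitz. So solutions of $\omega'=g(\tau^2+\omega)$ are nondecreasing, and the distance between two solutions is nonincreasing. They exist for all forward time. In case (F), this uses that $v=\tau^2+\omega$ cannot reach $0$, because $v'>0$ near $v=0$.

The function $g(\tau^2+\xi)$ is integrable near $\tau=\pm\infty$. Hence the solutions with $\omega(-R)=\xi$ converge, as $R\to\infty$, to the unique solution $\omega_\xi$ of (3). It also follows that $G$ is finite, nonnegative and continuous.

### Proof of (4)

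This part uses only Lemma 1 and (13). Since $a>0$, we may choose $z_\alpha(0)$ to be the minimum point of $h$ on $\Gamma_\alpha$. Then, on $J$,
$$H(t,(0,\alpha))-\alpha=t^2\big(a+O(|t|+|\alpha|)\big)\ge a_0t^2,\qquad a_0>0.$$
Put $\lambda=\sqrt{L/a}$ and rescale:
$$t=\lambda\tau,\qquad u=LU,\qquad\alpha=m+L\hat\alpha,\qquad y=m+Lv.$$
By (5), for $|\tau|\le T/(2\lambda)$ and bounded $\hat\alpha$,
$$\begin{aligned}
U'&=g_\epsilon(v)\big(b+O(\lambda|\tau|+|w|+|q|)\big)+O(\lambda|w||U|),\\
v&=\tau^2+\hat\alpha+cU+O\big((\lambda|\tau|+|w|)(\tau^2+|U|)\big),\\
v&\ge a_1\tau^2-C(1+|U|),
\end{aligned}\tag{14}$$
with $0<a_1\le1$. By Lemma 1, $w$ and $q$ are $o(1)$.

The initial value of $U$ is $X$. Let $(X,\hat\alpha)$ range over a compact set and put $\xi=cX+\hat\alpha$. Choose $U_0>1+\sup(|X|+|b|G(\xi))$. Follow the solution while $|U|\le U_0$, and fix a large $R$.

On each of the regions $\tau\le-R$ and $\tau\ge R$, (13) and (14) show that $U$ changes by at most $O(R^{1-2k_0})+o(1)$.

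On $[-R,R]$, the equation converges locally uniformly to $U'=g(\tau^2+\hat\alpha+cU)\,b$. For this limit equation, $\omega=\hat\alpha+cU$ solves the model equation and $U-\omega b$ is constant. By continuous dependence, and because the model does not expand distances, we obtain throughout
$$U(\tau)=X+(\omega_\xi(\tau)-\xi)\,b+O(R^{1-2k_0})+o(1).$$
So the bound $U_0$ is never reached. Letting $\epsilon\to0$ and then $R\to\infty$ proves (4).

### The position of the fold

By (4), $\mathcal T(LX,m+L\xi)=L\,(G(\xi)d+o(1))$ locally uniformly. Taking $X=G(\xi)d$ and using that $\mathcal T$ is a $\frac12$-contraction, we get $x(m+L\xi)=L\,(G(\xi)d+o(1))$. Hence, locally uniformly,
$$\frac{A(m+L\xi)-m}{L}\longrightarrow\xi+\mu G(\xi).\tag{15}$$

In all three cases $g(v)\ge-v-1$. So $v=\tau^2+\omega_\xi$ satisfies $(e^\tau v)'\ge(2\tau-1)e^\tau$, which gives $v(0)\ge-3$. Thus
$$\xi+G(\xi)=\omega_\xi(\infty)\ge v(0)\ge-3.$$
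Together with $G\ge0$ and $\mu>1$, this shows that $\xi+\mu G(\xi)\to\infty$ as $\xi\to\pm\infty$. Since $A$ is first decreasing and then increasing, (15) implies convergence of the minima. This is the formula for $\alpha_*$.

In case (F), $\xi+\mu G(\xi)\ge v(0)>0$ for every $\xi$, so $C_g(\mu)>0$.

In case (E), $(e^\omega)'=e^{-\tau^2}$, so $e^{\xi+G(\xi)}=e^\xi+\sqrt\pi$. The minimum of $\xi+\mu G$ is attained at
$$\xi_0=\log\big((\mu-1)\sqrt\pi\big),$$
where $G=\log\frac\mu{\mu-1}$. This gives the stated value of $C_g(\mu)$. ∎

## 6. Proof of Theorem C

We have $|\psi|+|\psi'|<\frac12$. So $e^{-s}(1+\psi(s))$ has negative derivative, and $\phi'>0$. Also $1-\phi$ and its first two derivatives are $O(se^{-s})$ as $s\to\infty$. Thus (R0) and (R1) hold, and Step 1 of Section 4 applies. We show that $A$ oscillates.

### Reduction to a model equation

Put
$$S=\tfrac12\log\frac{\beta^2}{a\epsilon},\qquad m=\epsilon S,\qquad L=\epsilon,\qquad g^S(v)=e^{-v}\big(1+\psi(S+v)\big).$$
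Then $g_\epsilon=g^S/(1+e^{-S}g^S)$, so (13) holds with $g=e^{-v}$. By the proof of (4), $U$ is bounded. It follows that $w$ and $q$ are $O(\lambda)$, where $\lambda=\sqrt{\epsilon/a}$ is a constant multiple of $e^{-S}$.

Let $\omega=\hat\alpha+cU$. By (14), $v$ and $\tau^2+\omega$ are both at least $a_1\tau^2-C$, and they differ by $O(\lambda(1+|\tau|)^3)$. Both $g^S$ and its derivative are bounded by $2e^{-v}$. Hence
$$U'=g^S(\tau^2+\omega)\,b+\mathcal E(\tau),\qquad\int|\mathcal E|\,d\tau=O(\lambda).$$
Since $g^S$ is decreasing, $\omega$ stays within $O(\lambda)$ of the solution of (3) with $g$ replaced by $g^S$. Also $U-\omega b$ varies by $O(\lambda)$.

Let $G^S$ be the function $G$ for the profile $g^S$. The argument for (15) now gives, uniformly for bounded $\xi$,
$$\frac{A(m+\epsilon\xi)-m}{\epsilon}=\xi+\mu G^S(\xi)+O(e^{-S}).\tag{16}$$

### Asymptotics of $G^S$

From now on, let $\omega$ and $\omega_0$ solve (3) for $g^S$ and $e^{-v}$ respectively. Put $v=\tau^2+\omega$ and $v_0=\tau^2+\omega_0$. All estimates are uniform for bounded $\xi$. We have
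$$e^{\omega}-e^{\omega_0}=\mathcal I(\tau):=\int_{-\infty}^\tau e^{-\sigma^2}\psi(S+v(\sigma))\,d\sigma.$$
Define $\mathcal I_0$ in the same way, with $v_0$ in place of $v$. Since $\omega,\omega_0\ge\xi$, we have $|v-v_0|\le e^{-\xi}|\mathcal I|$. Also $\psi'=O(S^{-1/4})$ on $[S+\xi,\infty)$. Therefore
$$\sup|\mathcal I-\mathcal I_0|\le CS^{-1/4}\sup|\mathcal I|.\tag{17}$$

Expanding the factor $(1+(S+v_0)^2)^{-5/8}$ gives
$$\mathcal I_0(\tau)=\frac{S^{-5/4}}{10}\operatorname{Re}\Big(e^{iS^2}\int_{-\infty}^\tau e^{2iSv_0}\,e^{iv_0^2-\sigma^2}\,d\sigma\Big)+O(S^{-9/4}).$$

The phase satisfies $v_0'=2\tau+e^{-v_0}$, so $v_0''=2$ at every critical point. Hence it has exactly one critical point $\tau_\xi$, a nondegenerate minimum. The minimum value $v_*(\xi)$ is smooth, with
$$v_*'(\xi)=e^{\xi-\omega_0(\tau_\xi)}>0.$$
The amplitude $e^{iv_0^2-\sigma^2}$ is a Schwartz function.

Apply van der Corput's lemma near $\tau_\xi$, and integrate by parts elsewhere. This shows that the oscillatory integral is $O(S^{-1/2})$, uniformly in $\tau$. For $\tau=\infty$, the stationary phase formula gives its value as
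$$\sqrt{\pi/(2S)}\;e^{i\pi/4}\,e^{2iSv_*+iv_*^2-\tau_\xi^2}+O(S^{-1}).$$
Both tools are in [St, Chapter VIII, §1]. By (17), $\sup|\mathcal I|=O(S^{-7/4})$, and
$$\mathcal I(\infty)=\frac{\sqrt{\pi/2}}{10}\,e^{-\tau_\xi^2}\,S^{-7/4}\cos\Big((S+v_*(\xi))^2+\frac\pi4\Big)+O(S^{-2}).$$
Finally, with $G$ as in case (E),
$$G^S(\xi)=G(\xi)+\log\Big(1+\frac{\mathcal I(\infty)}{e^\xi+\sqrt\pi}\Big).$$

### Counting cycles

Restrict to $|\xi-\xi_0|\le S^{-9/10}$, where $\xi_0$ minimizes $\xi+\mu G$. On this interval,
$$\xi+\mu G(\xi)=C_g(\mu)+O(S^{-9/5})=C_g(\mu)+o(S^{-7/4}).$$
So (16) gives, uniformly on the interval and with a constant $c_2>0$,
$$A(m+\epsilon\xi)=m+\epsilon C_g(\mu)+\epsilon S^{-7/4}\Big(c_2\cos\Big((S+v_*(\xi))^2+\frac\pi4\Big)+o(1)\Big).$$

Since $v_*'>0$, the argument of the cosine increases by at least a constant times $S^{1/10}$ across the interval. Hence $A$ takes every value within $\frac12c_2\epsilon S^{-7/4}$ of $m+\epsilon C_g(\mu)$ at least a constant times $S^{1/10}$ times.

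By Sard's theorem, one such value $\alpha$ is a regular value of $A$. By Step 1 of Section 4, the corresponding cycles are distinct and none has a multiplier $1$. ∎
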